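\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dgCat}{\mathrm{dgCat}}
\newcommand{\sSet}{\mathrm{sSet}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\colim}{colim}
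\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ob}{Ob}

\title{Homotopy colimits of dg categories: explicit formulas and optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the cylinder functor of Karabas and Lee to an explicit Quillen bifunctor which tensors dg categories with simplicial sets, over any commutative ring. It gives a closed, strictly functorial formula for the homotopy colimit of a diagram of semifree dg categories of any shape. We then drop semifreeness and construct smaller models, whose generators are indexed by a free resolution of the shape and by bimodule resolutions of the dg categories in the diagram. For finite loop-free shapes over a field, each dg category contributes with multiplicity the total reduced Betti number of its link, and we prove that these multiplicities are optimal. The results also apply to dg algebras. We illustrate the formula on sectorial covers of Weinstein manifolds.
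\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many differential graded (dg) categories in geometry and representation theory are assembled from simple pieces by a homotopy colimit. Tabuada's model structure \cite{Tab} guarantees that such colimits exist, but the general construction produces infinitely many generators even from finite input. For computations one wants a presentation by generators and differentials, with as few generators as possible.

Karabas and Lee \cite{KL21,KL24} found such a presentation for homotopy pushouts. They constructed a cylinder functor $\Cyl$ on semifree dg categories and derived from it a functorial pushout formula. Both constructions preserve \emph{strictly finite type}, that is, the property of being semifree with finitely many objects and generating morphisms.

In this paper we pass from pushouts to diagrams of arbitrary shape, we remove the assumption that the input is semifree, and we determine how many generators are needed. We work over a nonzero commutative ring $k$. The models that we construct are valid whether the weak equivalences are quasi-equivalences, pretriangulated equivalences, or Morita equivalences. Lower bounds refer to quasi-equivalence.

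\begin{thm-intro}[Proposition \ref{prp:cells} and Theorem \ref{thm:quillen}]\label{intro:cyl}
There is a Quillen bifunctor $\otimes\colon\sSet\times\dgCat\to\dgCat$ with $\Delta^0\otimes\cC=\cC$ and the following property. If $\cC$ is semifree, then $K\otimes\cC$ is semifree, with the differentials \eqref{eq:dA} and \eqref{eq:df}, and $\Delta^1\otimes\cC=\Cyl(\cC)$. If $K$ is finite and $\cC$ is of strictly finite type, then so is $K\otimes\cC$.
\end{thm-intro}

The right adjoint of $K\otimes-$ is a variant of the dg category of twisted complexes used by Holstein \cite{Ho} for simplicial resolutions and by Block, Holstein and Wei \cite{BHW} for homotopy limits; see also \cite{AP}. There, the invertibility of edges is a condition. We make it a structure, which is what produces a left adjoint. Over a field, Holstein and Lazarev \cite{HL} constructed a closely related tensoring of dg categories with pointed curved coalgebras. For dg algebras, our construction becomes the Sweedler product \cite{AJ} with normalized chains, which extends the Baues--Lemaire cylinder \cite{BL}; its mapping spaces are studied in \cite{Ye}. For $\cC=k$ it is a localized cobar construction, compare \cite{MRZ}.

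\begin{thm-intro}[Theorem \ref{thm:hocolim}]\label{intro:hocolim}
Let $J$ be any small category and $X$ a $J$-diagram of semifree dg categories. Then $\hocolim X$ is given by an explicit semifree dg category, strictly functorial in $X$. Its generators are indexed by a chain $j_0\to\dots\to j_n$ of non-identity morphisms together with an object or a generating morphism of $X_{j_0}$, with four extra generators for each object when $n=1$. The chains may be replaced by the cells of any contractible cellular weight.
\end{thm-intro}

A weight with three cells recovers the pushout formula of \cite{KL24}. In general, however, one can do much better than the nerve. To explain this, let $\cC^\circ$ be the discrete dg category on the objects of $\cC$, and let $\Omega_\cC$ be the kernel of the composition $\cC\otimes_{\cC^\circ}\cC\to\cC$, taken in the derived sense. A \emph{bimodule basis} of $\cC$ is the basis of a semifree resolution of $\Omega_\cC$. Write $c(\cC)$ for the least size of a bimodule basis, and $g(\cC)$ for the least number of generating morphisms of a semifree model with the same objects. Then $c(\cC)\le g(\cC)$, and $c(\cC)$ can be $1$ when $g(\cC)$ is infinite. The \emph{object part} $\cO$ of a diagram $X$ is any semifree dg category quasi-equivalent to $\hocolim X^\circ$. It depends only on the diagram of sets $\Ob X_j$.

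\begin{thm-intro}[Theorem \ref{thm:small}]\label{intro:small}
Let $X\colon J\to\dgCat$ be any diagram. Suppose that $k$ is an algebra over $R$, where $R$ is $\Z$, $\Z/m$ or $\Q$. Let $P$ be a free resolution of the constant functor $R$ on $J^\op$ which starts with the chains of a graph (Definition \ref{dfn:graphical}). Then $\hocolim X$ is quasi-equivalent to a semifree extension of $\cO$ by
\begin{itemize}
\item the generators of a semifree model of $X_j$, for each basis element of $P_0$ at $j$,
\item a bimodule basis of $X_j$ shifted by $n$, for each basis element of $P_n$ at $j$ with $n\ge1$.
\end{itemize}
For homotopy colimits of dg algebras, $\cO$ is replaced by $k$.
\end{thm-intro}

Thus only the homology of the shape matters, and away from $P_0$ only the bimodule structure of the pieces matters. For example, homotopy orbits preserve dg algebras of strictly finite type for some groups which are not finitely presented (Corollary \ref{cor:finite}). In the case of pushouts, the use of bimodules is close to the Grothendieck construction of \cite{GPS} and to Efimov's observation \cite{Ef} that gluing along a finite semifree bimodule preserves finiteness. The proof in general also uses Quillen's plus construction, carried out in diagrams.

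Call $J$ \emph{loop-free} if no composite of non-identity morphisms is an endomorphism. For example, posets are loop-free. The \emph{link} $L_j$ is the nerve of the category of non-identity morphisms out of $j$. We let $\beta_j$ be the sum of its reduced Betti numbers over $k$, so that $\beta_j=1$ if $L_j$ is empty.

\begin{thm-intro}[Theorems \ref{thm:optimal} and \ref{thm:cylmin}]\label{intro:optimal}\mbox{}
\begin{enumerate}
\item Let $k$ be a field and $J$ a finite loop-free category. The homotopy colimit of any $J$-diagram $X$ is quasi-equivalent to a semifree extension of $\cO$ by
\[\sum_{L_j=\emptyset}g(X_j)+\sum_{L_j\ne\emptyset}\beta_j\,c(X_j)\]
morphisms. None of the coefficients can be lowered. For dg algebras, there are diagrams for which this is the exact minimum.
\item Over any $k$, a cylinder for a semifree $\cC$ needs exactly $c(\cC)$ generators beyond $\cC\amalg\cC$ and the five standard generators for each object.
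\end{enumerate}
\end{thm-intro}

The models of Theorems \ref{intro:small} and \ref{intro:optimal} depend on choices of lifts, so we claim neither a closed formula nor strict functoriality for them. We also do not minimize $\cO$, which involves fundamental groups. For the shapes that come from covers, the closed formula of Theorem \ref{intro:hocolim} already has the optimal multiplicities. This is the case relevant to wrapped Fukaya categories, and we discuss it in Section \ref{sec:fukaya}.

\section{Preliminaries on dg categories}

Complexes are cohomologically graded, and the shift $[n]$ lowers degrees by $n$. We also write $k$ for the dg category with one object and endomorphisms $k$. A \emph{semifree extension} adjoins a set of objects and then, freely, a well-ordered set of morphisms, each with differential generated by what precedes it. A \emph{semifree} dg category is a semifree extension of $\emptyset$.

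We use the model structure of \cite{Tab} on $\dgCat$, whose weak equivalences are the quasi-equivalences. All objects are fibrant, and fibrations are surjective on morphism complexes. The acyclic fibrations are the quasi-equivalences that are surjective on objects and on morphism complexes. The cofibrations are generated by $\emptyset\to k$ and by the functors $S(m)\to D(m)$. Here $S(m)$ is free on a closed morphism of degree $m$ between two distinct objects, and $D(m)$ adjoins a primitive of it. The relative cell complexes are the semifree extensions, and the generating acyclic cofibrations have semifree sources.

We freely use the gluing lemma \cite[Lemma 5.2.6]{Hov}, the closure of quasi-equivalences under filtered colimits, and the fact that the pushout of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence. The model structures for pretriangulated and Morita equivalences are left Bousfield localizations of this one. Hence our models of homotopy colimits are valid for them as well.

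\begin{dfn}
An \emph{inverse datum} for a closed degree zero morphism $t\colon A\to B$ is a tuple $(t',\hat t,\check t,\bar t)$ of morphisms of degrees $0,-1,-1,-2$ with
\[dt'=0,\qquad d\hat t=1_A-t't,\qquad d\check t=1_B-tt',\qquad d\bar t=t\hat t-\check t\,t.\]
\end{dfn}

By \cite{KL21}, freely adjoining inverse data to a semifree dg category gives its dg localization in the sense of \cite{To}. Also by \cite{KL21}, the dg category $\Cyl(k)$, which is free on one arrow between two objects and an inverse datum, is quasi-equivalent to $k$.

If $\cC$ is semifree, then $\Omega_\cC=\ker(\cC\otimes_{\cC^\circ}\cC\to\cC)$ is a semifree bimodule. Indeed, the derivation $Df=f\otimes1-1\otimes f$ commutes with $d$ and sends the generating morphisms to a basis.

\begin{dfn}
A \emph{semifree model} of a dg category $\cC$ is a quasi-equivalence $\cC'\to\cC$ which is the identity on objects, with $\cC'$ semifree. A graded set $\Gamma$ is a \emph{bimodule basis} of $\cC$ if $\Omega_{\cC'}$ is quasi-isomorphic to a semifree bimodule with basis $\Gamma$.
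\end{dfn}

This does not depend on $\cC'$. Any semifree model lifts to any surjective one. Base change along the lift is an equivalence of derived categories of bimodules which matches the two bimodules $\Omega$, and semifree bimodules lift along it one basis element at a time. For the same reason, one may compute with $\Omega_\cC$ itself if $k$ is a field.

For a dg functor $\cE\to\cD$ between semifree dg categories, we put
\begin{equation}\label{eq:h}
h_\cD(\cE):=\mathrm{cone}\bigl(\cD\otimes_\cE\Omega_\cE\otimes_\cE\cD\to\cD\otimes_{\cE^\circ}\cD\bigr).
\end{equation}
This semifree $\cD$-bimodule has one basis element for each object and each generator of $\cE$. It computes $\cD\otimes^{\mathbb L}_\cE\cD$, so it sends quasi-equivalences over $\cD$ to quasi-isomorphisms.

Next, let $\cB$ be semifree, $M$ a semifree $\cB$-bimodule, and $\delta\colon M\to\cB$ a closed bimodule map of degree $1$. The \emph{linear extension} $\cB\langle M,\delta\rangle$ is the tensor category of $M$ over $\cB$, with differential $d_M+\delta$ on $M$. It is a semifree extension of $\cB$ by a basis of $M$.

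\begin{lem}\label{lem:linear}
A quasi-isomorphism $\phi\colon M'\to M$ of semifree bimodules induces a quasi-equivalence $\cB\langle M',\delta\phi\rangle\to\cB\langle M,\delta\rangle$.
\end{lem}

\begin{proof}
The map $\phi$ is a homotopy equivalence, and hence so are its tensor powers over $\cB$. These are the graded pieces of the functor for the increasing, exhaustive filtration by tensor length.
\end{proof}

\begin{dfn}
A dg functor between semifree dg categories which is the identity on objects \emph{has cells} $\Gamma$ if it factors as a semifree extension by a graded set $\Gamma$ of morphisms, followed by a quasi-equivalence.
\end{dfn}

\begin{lem}\label{lem:cells}\mbox{}
\begin{enumerate}
\item A transfinite composite of semifree extensions with cells $\Gamma_\lambda$ has cells $\coprod_\lambda\Gamma_\lambda$.
\item If a semifree extension $\cB\to\cB'$ has cells $\Gamma$, then so does its pushout along any dg functor from $\cB$ to a semifree dg category.
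\end{enumerate}
\end{lem}

\begin{proof}
For (1), we lift one generator at a time and take colimits at limit stages. Let $q\colon\cE\to\cB$ be a quasi-equivalence of semifree dg categories which is the identity on objects, and adjoin a generator $f$ to $\cB$. Write $df=q(z)+db$ with $z$ a cycle of $\cE$ and $b$ in $\cB$. Adjoin $f_0$ to $\cE$ with $df_0=z$, and send $f_0$ to $f-b$. The resulting functor is a pushout of $q$ along a cofibration, so it is a quasi-equivalence. Item (2) holds because pushout preserves weak equivalences between cofibrant objects under $\cB$.
\end{proof}

\section{Higher cylinder functors for the category of dg categories}

We first construct the right adjoint of $K\otimes-$. For an $n$-simplex $\sigma$ of a simplicial set $K$, we write $\sigma_i$ for its vertices and $\partial_i\sigma$ for its faces. We write $\sigma_{\le i}$ and $\sigma_{\ge i}$ for the faces spanned by $0,\dots,i$ and by $i,\dots,n$.

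Let $(x_v)$ and $(y_v)$ be families of objects of a dg category $\cD$, indexed by the vertices of $K$. A \emph{cochain} $\phi$ of degree $p$ between them assigns an element $\phi(\sigma)\in\hom^{p-n}(x_{\sigma_0},y_{\sigma_n})$ to each $n$-simplex $\sigma$. Define
\begin{align*}
(\psi\phi)(\sigma)&=\sum_{i=0}^n(-1)^{|\phi|(n-i)}\psi(\sigma_{\ge i})\,\phi(\sigma_{\le i}),\\
(\nabla\phi)(\sigma)&=d\phi(\sigma)+(-1)^{|\phi|}\sum_{i=1}^{n-1}(-1)^{n-i}\phi(\partial_i\sigma).
\end{align*}
This is convolution for the Alexander--Whitney coproduct, with the outer faces omitted from the boundary. The product is associative, and $\nabla$ is a derivation with $\nabla^2=0$.

\begin{dfn}
An object of $\cD^K$ consists of
\begin{itemize}
\item a family $(x_v)$ and a degree $1$ cochain $x$ from this family to itself, which vanishes on vertices and satisfies $\nabla x+xx=0$,
\item an inverse datum for the closed morphism $x(e)$, for every edge $e$.
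\end{itemize}
On a degenerate edge we require $x(e)=1$, with inverse datum $(1,0,0,0)$. On the other degenerate simplices we require $x=0$. The morphisms from $x$ to $y$ are the cochains that vanish on degenerate simplices, with the differential
\[\nabla_{x,y}\phi=\nabla\phi+y\phi-(-1)^{|\phi|}\phi x.\]
\end{dfn}

Morphisms are closed under the product and the differential. Indeed, let $\sigma=s_a\tau$. In each term of $(\psi\phi)(\sigma)$, one factor is evaluated on a degenerate simplex. In $(\nabla_{x,y}\phi)(\sigma)$, only the two terms containing $\phi(\partial_a\sigma)$ and $\phi(\partial_{a+1}\sigma)$ can survive, where the outer faces enter through $\phi x$ and $y\phi$. These two terms are $\phi(\tau)$ with opposite signs. The same cancellation shows that $\nabla x+xx$ vanishes automatically on degenerate simplices.

The dg category $\cD^K$ is functorial in both variables, and it takes colimits in $K$ to limits. In $\cD$, it preserves limits and sufficiently filtered colimits. Since $\dgCat$ is locally presentable, we can make the following definition.

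\begin{dfn}\label{dfn:tensor}
The functor $K\otimes-\colon\dgCat\to\dgCat$ is the left adjoint of $(-)^K$.
\end{dfn}

It preserves colimits in each variable, and $\Delta^0\otimes\cC=\cC$. The unit $\cC\to(K\otimes\cC)^K$ provides the following data in $K\otimes\cC$, where $\sigma$ is an $n$-simplex, $A$ is an object of $\cC$, and $f\colon A\to B$ is a morphism of $\cC$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Objects:} $(v,A)$ for each vertex $v$.
\item \emph{Morphisms:} $t_{\sigma,A}\colon(\sigma_0,A)\to(\sigma_n,A)$ for $n\ge1$, with an inverse datum if $n=1$, and $t_{\sigma,f}\colon(\sigma_0,A)\to(\sigma_n,B)$ for $n\geq0$.
\item \emph{Degrees:} $|t_{\sigma,A}|=1-n$ and $|t_{\sigma,f}|=|f|-n$.
\item \emph{Differentials:}
\begin{align}
dt_{\sigma,A}&=\sum_{i=1}^{n-1}(-1)^{n-i}\bigl(t_{\partial_i\sigma,A}-t_{\sigma_{\ge i},A}\,t_{\sigma_{\le i},A}\bigr),\label{eq:dA}\\
dt_{\sigma,f}&=t_{\sigma,df}+(-1)^{|f|}\sum_{i=1}^{n}(-1)^{n-i}t_{\sigma_{\ge i},f}\,t_{\sigma_{\le i},A}\label{eq:df}\\
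&\quad-\sum_{i=0}^{n-1}(-1)^{|f|(n-i)}t_{\sigma_{\ge i},B}\,t_{\sigma_{\le i},f}-(-1)^{|f|}\sum_{i=1}^{n-1}(-1)^{n-i}t_{\partial_i\sigma,f}.\notag
\end{align}
\item \emph{Relations:} $t_{\sigma,f}$ is linear in $f$, the morphism $t_{\sigma,1_A}$ is $1$ for $n=0$ and $0$ otherwise, and
\begin{equation}\label{eq:product}
t_{\sigma,gf}=\sum_{i=0}^n(-1)^{|f|(n-i)}t_{\sigma_{\ge i},g}\,t_{\sigma_{\le i},f}.
\end{equation}
If $\sigma$ is degenerate, then $t_{\sigma,f}=0$, and $t_{\sigma,A}=0$ for $n\ge2$, while for $n=1$ we have $t_{\sigma,A}=1$ with inverse datum $(1,0,0,0)$.
\end{enumerate}
For semifree $\cC$, the relations only serve to expand symbols such as $t_{\sigma,df}$ in terms of generators, as we now show.

\begin{prp}\label{prp:cells}
Let $K\subset L$ be simplicial sets and $\cC\to\cC'$ a semifree extension. Then
\[(L\otimes\cC)\amalg_{K\otimes\cC}(K\otimes\cC')\to L\otimes\cC'\]
is a semifree extension by the objects $(v,A)$, the morphisms $t_{\sigma,A}$ with their inverse data, and the morphisms $t_{\sigma,f}$. Here $v$ and $\sigma$ run over the vertices and the nondegenerate simplices of $L$ outside $K$, while $A$ and $f$ run over the new objects and the new generators of $\cC'$.
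\end{prp}

\begin{proof}
By cell induction in both variables, we may assume that $K\subset L$ is $\partial\Delta^n\subset\Delta^n$, with top simplex $\sigma$, and that $\cC'$ adds one object $A$ or one generator $f\colon A\to B$. A dg functor from the pushout to $\cD$ is a dg functor $F\colon\cC\to\cD^{\Delta^n}$ together with a compatible value of the new cell over $\partial\Delta^n$. To extend it to $L\otimes\cC'$ is to choose the value on $\sigma$. For a new object and $n=0$, this is an object of $\cD$. Otherwise it is a morphism whose differential is prescribed by \eqref{eq:dA} or \eqref{eq:df}, together with an inverse datum for a new object and $n=1$. It remains to check that the prescribed differential is a cycle.

For a new object, extend $x$ by $x(\sigma)=0$, and put $\rho=\nabla x+xx$. Then $\rho$ vanishes on the proper faces of $\sigma$, and $\nabla\rho+x\rho-\rho x=0$. Evaluating on $\sigma$ gives $d\rho(\sigma)=0$, and the prescribed differential is $-\rho(\sigma)$.

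For a new generator, extend its cochain $\phi$ by $\phi(\sigma)=0$, and put $\chi=F(df)-\nabla_{F(A),F(B)}\phi$. Then $\chi$ is closed and vanishes on the proper faces of $\sigma$. So $\chi(\sigma)$ is a cycle, and it is the prescribed differential.
\end{proof}

For the nondegenerate edge of $\Delta^1$, equations \eqref{eq:df} and \eqref{eq:product} read
\[dt_f=t_{df}+(-1)^{|f|}(f^1t_A-t_Bf^0),\qquad t_{gf}=g^1t_f+(-1)^{|f|}t_gf^0,\]
where $f^v=t_{v,f}$. Hence $\Delta^1\otimes-$ restricts to the functor $\Cyl$ of \cite{KL24}.

\begin{thm}\label{thm:quillen}
The functor $\otimes\colon\sSet\times\dgCat\to\dgCat$ is a Quillen bifunctor, where $\sSet$ has the Kan--Quillen model structure.
\end{thm}

\begin{proof}
\emph{Step 1: the inclusion $k\to\Delta^n\otimes k$ of the vertex $0$ is an acyclic cofibration.} Let $\cE$ be the semifree subcategory generated by the $t_{\sigma,A}$, without the inverse data. For $i<j$, its morphism complex from $i$ to $j$ is the cellular chain complex of a cube of dimension $j-i-1$. So $\cE$ is quasi-equivalent to the linearization of the poset $0<\dots<n$, and $\Delta^n\otimes k$ is quasi-equivalent to the localization of this linearization at all arrows of the poset. The linearization is free on $n$ consecutive arrows. Inverting these gives an iterated pushout of $k\to\Cyl(k)$, which is quasi-equivalent to $k$. The remaining arrows are then already invertible in $H^0$.

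\emph{Step 2: for a fibration $\cD\to\cE$, the functor $\cD^{\Delta^n}\to\cD\times_\cE\cE^{\Delta^n}$ given by the vertex $0$ is an acyclic fibration.} It is surjective on objects by Step 1. It is surjective on morphism complexes because $\cD\to\cE$ is. Its kernel, for objects $x$ and $y$, consists of the cochains which vanish at the vertex $0$ and take values in the ideal $I=\ker(\cD\to\cE)$. Filter this kernel by vanishing on the cones with apex $0$ over the skeleta of $\partial_0\Delta^n$. Each graded piece is a product, over simplices $\tau$ of $\partial_0\Delta^n$ of a fixed dimension $m$, of complexes recording $\phi(\tau)$ and $\phi(0*\tau)$. Up to shifts and signs, such a complex is the cone of
\[-\circ x(e)\colon I(x_{\tau_0},y_{\tau_m})\to I(x_0,y_{\tau_m}),\]
where $e$ is the edge from $0$ to $\tau_0$. This cone is acyclic, since $x(e)$ has a homotopy inverse.

\emph{Step 3.} By Step 2 and adjunction, $\cC\to\Delta^n\otimes\cC$ is an acyclic cofibration for cofibrant $\cC$. Together with Proposition \ref{prp:cells}, this says that $\Delta^\bullet\otimes\cC$ is a cosimplicial frame on $\cC$. Moreover, an (acyclic) cofibration between cofibrant dg categories induces an (acyclic) Reedy cofibration of frames. By \cite[Propositions 5.4.1 and 5.4.3]{Hov}, the pushout-product of a Reedy cofibration of such frames with a monomorphism of simplicial sets is a cofibration, which is acyclic if either factor is. This proves the theorem, because the generating cofibrations and generating acyclic cofibrations of $\dgCat$ have cofibrant sources.
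\end{proof}

In particular, for semifree $\cC$, the dg functors $\Delta^\bullet\otimes\cC\to\cD$ form a Kan complex which models the derived mapping space.

\section{Homotopy colimit functor on diagrams of arbitrary shape}

Fix a small category $J$. We use the description of homotopy colimits by weights, which goes back to Bousfield and Kan \cite{BK}; see also \cite{Ga}.

\begin{dfn}
A \emph{weight} is a functor $W\colon J^\op\to\sSet$. It is \emph{cellular} if it is built from $\emptyset$ by attaching cells $J(-,j)\times(\partial\Delta^n\subset\Delta^n)$, and \emph{contractible} if every $W(j)$ is weakly contractible. We identify an $n$-cell at $j$ with its top simplex $\alpha\in W(j)_n$. For $X\colon J\to\dgCat$, we put
\[W\otimes_JX:=\int^{j\in J}W(j)\otimes X_j.\]
\end{dfn}

Each nondegenerate simplex of a cellular weight is $u^*\alpha$ for a unique cell $\alpha$ and a unique morphism $u$ of $J$.

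\begin{exm}\label{exm:weights}
The following weights are cellular and contractible.
\begin{enumerate}
\item For any $J$, the nerves $W(j)=N(j/J)$. The $n$-cells at $j_0$ are the chains $j_0\to\dots\to j_n$ of non-identity morphisms.
\item For the poset of faces of an ordered simplicial complex, with $I\to I'$ when $I\supset I'$, the simplices $W(I)=\Delta^I$. There is one cell at each $I$. For a single edge, $J$ is the shape of a pushout.
\item For a group, any contractible simplicial set with a free right action. The cells correspond to the orbits of nondegenerate simplices.
\end{enumerate}
\end{exm}

\begin{thm}\label{thm:hocolim}
Let $W$ be a contractible cellular weight and $X$ a $J$-diagram of semifree dg categories.
\begin{enumerate}
\item The dg category $W\otimes_JX$ is semifree. Let $\alpha$ run over the cells, and let $A$ and $f$ run over the objects and generators of $X_j$, where $\alpha$ is a cell at $j$. The objects are the $(\alpha,A)$ with $\dim\alpha=0$. The generators are the $t_{\alpha,f}$, the $t_{\alpha,A}$ with $\dim\alpha\ge1$, and their inverse data when $\dim\alpha=1$. The differentials are \eqref{eq:dA} and \eqref{eq:df}, expanded by the relations (v) and the rules
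\[t_{u^*\alpha,A}=t_{\alpha,X(u)A},\qquad t_{u^*\alpha,f}=t_{\alpha,X(u)f}.\]
\item A morphism of diagrams $F$ acts by $t_{\alpha,A}\mapsto t_{\alpha,F(A)}$ and $t_{\alpha,f}\mapsto t_{\alpha,F(f)}$, and likewise on objects and inverse data.
\item There is a natural zigzag of quasi-equivalences between $W\otimes_JX$ and $\hocolim X$.
\end{enumerate}
\end{thm}

\begin{proof}
Attaching an $n$-cell at $j$ to the weight changes $W\otimes_JX$ by a pushout along $\partial\Delta^n\otimes X_j\to\Delta^n\otimes X_j$. So (1) follows from Proposition \ref{prp:cells}, and (2) holds by construction. The same cell induction, with Theorem \ref{thm:quillen} and the gluing lemma, shows that $W\otimes_J-$ preserves objectwise quasi-equivalences between diagrams of semifree dg categories.

Let $X'\to X$ be a functorial projective resolution, built from cells $J(j,-)\times(\cC\to\cC')$ with $\cC\to\cC'$ a generating cofibration. Then $\colim X'$ is the homotopy colimit. On a diagram $J(j,-)\times\cC$ with $\cC$ semifree, the map $W\otimes_J-\to\colim$ is $W(j)\otimes\cC\to\cC$. This is a quasi-equivalence by Theorem \ref{thm:quillen}. Induction on the cells of $X'$ now gives quasi-equivalences
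\[W\otimes_JX\leftarrow W\otimes_JX'\to\colim X'.\qedhere\]
\end{proof}

\begin{rmk}\label{rmk:algebras}
If $X$ is a diagram of semifree dg algebras, then $X^\circ$ is the constant diagram $k$. The homotopy colimit in the category of dg algebras is
\[(W\otimes_JX)\amalg_{W\otimes_JX^\circ}k.\]
The proof is the same, with $X'$ built from $X^\circ$ by attaching only cells of type $S(m)\to D(m)$. In the formulas, all the objects are identified, and $t_{\alpha,A}$ is treated as if $\alpha$ were degenerate.
\end{rmk}

\section{Small models for homotopy colimits of arbitrary dg categories}

In this section $R$ is $\Z$, $\Z/m$ or $\Q$, and $k$ is an $R$-algebra. For a cellular weight $V$, the normalized chains $\sC(V)$ with coefficients in $R$ form a complex of free functors on $J^\op$, with the cells as a basis.

\begin{dfn}\label{dfn:graphical}
Let $P\to R$ be a resolution of the constant functor on $J^\op$, with $P_n=\bigoplus_{p\in\Lambda_n}R[J(-,j_p)]$. It is \emph{graphical} if every element of $\Lambda_0$ maps to $1$, and the boundary of every element of $\Lambda_1$ has the form $u^*p-v^*p'$ with $p,p'\in\Lambda_0$.
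\end{dfn}

There is no condition in degrees $n\ge2$, so $P$ need not be the chain complex of a contractible weight.

\begin{thm}\label{thm:small}
Let $X\colon J\to\dgCat$ be any diagram, $\cO$ an object part of $X$, and $P$ a graphical resolution. For each $j$, let $G_j$ be the set of generators of a semifree model of $X_j$, and let $\Gamma_j$ be a bimodule basis of $X_j$. Then $\hocolim X$ is quasi-equivalent to a semifree extension of $\cO$ by the morphisms
\begin{equation}\label{eq:cells}
\coprod_{p\in\Lambda_0}G_{j_p}\ \sqcup\ \coprod_{n\ge1}\coprod_{p\in\Lambda_n}\Gamma_{j_p}[n].
\end{equation}
The same holds for homotopy colimits of dg algebras, with $k$ in place of $\cO$.
\end{thm}

We need two lemmas on the effect of attaching cells, and a realization result for $P$. Let $W$ be a contractible cellular weight and $X$ a diagram of semifree dg categories. Put $\cO_W=W\otimes_JX^\circ$, and for a subcomplex $V\subset W$ put
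\[\cH_X(V):=(V\otimes_JX)\amalg_{V\otimes_JX^\circ}\cO_W.\]
By Proposition \ref{prp:cells}, this is the semifree extension of $\cO_W$ by the $t_{\alpha,f}$ with $\alpha$ a cell of $V$. All these dg categories have the same objects, and $\cH_X(W)=W\otimes_JX$.

\begin{lem}\label{lem:onecell}
Suppose that $V'$ is obtained from $V$ by attaching an $n$-cell $\alpha$ at $j$, with $n\ge1$. Then $\cH_X(V')$ is a linear extension of $\cB=\cH_X(V)$ by
\[M=\cB\otimes_{X_j}\Omega_{X_j}[n]\otimes_{X_j}\cB,\]
where $X_j$ acts through the last vertex of $\alpha$ on the left and the first vertex on the right. Consequently, $\cH_X(V)\to\cH_X(V')$ has cells $\Gamma[n]$ for every bimodule basis $\Gamma$ of $X_j$.
\end{lem}

\begin{proof}
The new generators are the $t_{\alpha,f}$. All proper faces of $\alpha$ lie in $V$, and all the $t_{\sigma,A}$ lie in $\cO_W\subset\cB$. So, modulo $\cB$, equations \eqref{eq:df} and \eqref{eq:product} become
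\[dt_{\alpha,f}\equiv t_{\alpha,df},\qquad t_{\alpha,gf}\equiv t_{\alpha_n,g}\,t_{\alpha,f}+(-1)^{n|f|}t_{\alpha,g}\,t_{\alpha_0,f}.\]
These are the equations of the universal derivation $D$, shifted by $n$. This proves the first claim. A semifree bimodule with basis $\Gamma$ which is quasi-isomorphic to $\Omega_{X_j}$ is homotopy equivalent to it, and this persists after base change. The second claim then follows from Lemma \ref{lem:linear}.
\end{proof}

\begin{lem}\label{lem:homology}
Suppose that $X$ is built from $X^\circ$ by attaching cells $J(j,-)\times(S(m)\to D(m))$. Let $V\subset V'$ be subcomplexes of $W$ such that every $V(j)\to V'(j)$ is an $R$-homology equivalence. Then $\cH_X(V)\to\cH_X(V')$ is a quasi-equivalence.
\end{lem}

\begin{proof}
We induct on the cells of $X$. For $X^\circ$ both sides are $\cO_W$, and limit stages are clear. Let $Y'$ be obtained from $Y$ by attaching one cell $f\colon A\to B$ at $j$, and assume the claim for $Y$.

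The dg category $\cH_{Y'}(V)$ is the pushout of $\cH_Y(V)$ along $V(j)\otimes S(m)\to V(j)\otimes D(m)$. So it is the extension of $\cH_Y(V)$ by the $t_{\sigma,f}$, for all nondegenerate simplices $\sigma$ of $V(j)$. Since $t_{\sigma,df}$ lies in $\cH_Y(V)$, this is a linear extension, and the differential of its bimodule is given by the three sums in \eqref{eq:df}.

Put $\Pi=W(j)\otimes k$. For any $K\subset W(j)$, these three sums define a semifree $\Pi$-bimodule $M(K)$ on the nondegenerate simplices of $K$. Our bimodule is the base change of $M(V(j))$ along the two functors $\Pi\to\cO_W$ determined by $A$ and $B$. The functor $\Pi\to k$ is a quasi-equivalence, because $W(j)$ is contractible. After base change along it, the three sums become
\begin{equation}\label{eq:boundary}
(-1)^{|f|+n-1}\sum_{i=0}^n(-1)^it_{\partial_i\sigma,f}.
\end{equation}
Thus $M(K)$ becomes the normalized chain complex of $K$ over $k$, up to shift and signs. Base change along a quasi-equivalence detects quasi-isomorphisms of semifree bimodules. Hence $M(V(j))\to M(V'(j))$ is a quasi-isomorphism, and so a homotopy equivalence.

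Suppressing base changes from the notation, the functor $\cH_{Y'}(V)\to\cH_{Y'}(V')$ factors as
\[\cH_Y(V)\langle M(V(j))\rangle\to\cH_Y(V')\langle M(V(j))\rangle\to\cH_Y(V')\langle M(V'(j))\rangle.\]
The first arrow is a pushout of $\cH_Y(V)\to\cH_Y(V')$ along a cofibration. The second is a quasi-equivalence by Lemma \ref{lem:linear}.
\end{proof}

The next statement is a version of Quillen's plus construction.

\begin{prp}\label{prp:plus}
For every graphical resolution $P$, there is a contractible cellular weight $W$ which is the union of subcomplexes
\[\emptyset=V'_{-1}\subset V_0=V_0'\subset V_1\subset V_1'\subset V_2\subset V_2'\subset\cdots\]
with the following properties.
\begin{enumerate}
\item $V_n$ is obtained from $V'_{n-1}$ by attaching one $n$-cell at $j_p$ for each $p\in\Lambda_n$.
\item Every $V_n(j)\to V'_n(j)$ is an $R$-homology equivalence.
\end{enumerate}
\end{prp}

\begin{proof}
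We use two facts. First, by attaching horn fillers, any cellular weight can be made objectwise Kan without changing its objectwise homotopy type. Second, let $K$ be an $(m-1)$-connected Kan complex with $m\ge1$. By the Hurewicz and universal coefficient theorems and our choice of $R$, every class in $H_m(K;R)$ is a unit multiple of the class of a map $\partial\Delta^{m+1}\to K$.

For $n\geq1$, we arrange in addition that each $V'_n(j)$ is an $(n-1)$-connected Kan complex, and that there is a quasi-isomorphism $\phi\colon P_{\le n}\to\sC(V_n)$. The union $W$ is then contractible. Since $P$ is graphical, it specifies $V_0\subset V_1$ with $\sC(V_1)=P_{\le1}$. Each $V_1(j)$ is connected, and we obtain $V_1'$ by filling horns.

Let $n\ge2$ and $p\in\Lambda_n$. The cycle $\phi(\partial p)$ of $V'_{n-1}(j_p)$ is homologous to a unit multiple of a sphere. Attach an $n$-cell $\alpha_p$ along this sphere, so that $\phi(\partial p)=\partial(r\alpha_p+b)$ for a unit $r$ and a chain $b$ of $V'_{n-1}(j_p)$. Doing this for all $p$ defines $V_n$. The rule $\phi(p)=r\alpha_p+b$ extends $\phi$ to $P_{\le n}$, and the extension is a quasi-isomorphism by the five lemma. In particular, each $V_n(j)$ is $(n-2)$-connected, and $H_{n-1}(V_n(j);R)=0$.

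Fill horns in $V_n$, and call the result $U$. For every $j$ and every map $\partial\Delta^n\to U(j)$, attach an $n$-cell $\gamma$ at $j$. Then fill horns again, and call the result $U'$. Each $U'(j)$ is $(n-1)$-connected. Since $H_{n-1}(U(j);R)=0$, each $\gamma$ has the same boundary as some $n$-chain $b_\gamma$ of $U(j)$. The cycle $\gamma-b_\gamma$ of $U'(j)$ is homologous to a unit multiple of a sphere, and we attach an $(n+1)$-cell $\gamma'$ along this sphere. Call the result $U''$.

The relative homologies $H_*(U',U)$ and $H_*(U'',U')$ are the free functors on the $\gamma$ and on the $\gamma'$, respectively. The connecting map sends $\gamma'$ to a unit multiple of $\gamma$, so $H_*(U'',U)=0$. We obtain $V_n'$ by filling horns in $U''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Apply the small object argument to $X^\circ\to X$, using only the cells $J(j,-)\times(S(m)\to D(m))$. This replaces $X$ by a diagram as in Lemma \ref{lem:homology}, which maps to the original one by objectwise acyclic fibrations that are the identity on objects. The chosen semifree models lift along these fibrations. So we may assume that $X$ is as in Lemma \ref{lem:homology} and that $X_j^\circ\to X_j$ has cells $G_j$.

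Take $W$ from Proposition \ref{prp:plus}, and consider
\[\cO_W\to\cH_X(V_0)\to\cH_X(V_1)\to\cH_X(V_1')\to\cH_X(V_2)\to\cdots.\]
The colimit is $W\otimes_JX$, which is $\hocolim X$ by Theorem \ref{thm:hocolim}. Attaching a $0$-cell at $j$ gives a pushout of $X_j^\circ\to X_j$, which has cells $G_j$ by Lemma \ref{lem:cells}(2). Attaching an $n$-cell at $j$ with $n\geq1$ has cells $\Gamma_j[n]$ by Lemma \ref{lem:onecell}. Each $\cH_X(V_n)\to\cH_X(V_n')$ is a quasi-equivalence by Lemma \ref{lem:homology}, so it has no cells. By Lemma \ref{lem:cells}(1), the functor $\cO_W\to W\otimes_JX$ has the cells \eqref{eq:cells}.

Finally, $\cO_W$ is a cofibrant model of $\hocolim X^\circ$, so there is a quasi-equivalence $\cO_W\to\cO$. Pushing out along it proves the first claim. Pushing out along $\cO_W\to k$ proves the second, by Remark \ref{rmk:algebras} and Lemma \ref{lem:cells}(2).
\end{proof}

\begin{cor}\label{cor:finite}
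In each of the following cases, $\hocolim X$ is quasi-equivalent to a dg category, respectively a dg algebra, of strictly finite type.
\begin{enumerate}
\item There is a contractible cellular weight with finitely many cells, each $X_j$ has finitely many objects and $c(X_j)<\infty$, and $g(X_j)<\infty$ whenever there is a $0$-cell at $j$.
\item The constant functor $R$ has a finite resolution by finitely generated free functors, and $X$ is a diagram of dg algebras of strictly finite type.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $P=\sC(W)$ and $\cO=\cO_W$. For (2), we need a finite graphical resolution. Keep the given $P_0$, but send each basis element to $1$; the augmentation remains surjective. Its kernel is finitely generated by Schanuel's lemma, and it is spanned by differences $u^*p-v^*p'$. Finitely many of these give $P_1$. Continue with finitely generated free functors. By Schanuel's lemma, the successive kernels are finitely generated and eventually stably free, so the resolution can be ended after two more steps.
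\end{proof}

Case (2) includes the groups of Bestvina and Brady \cite{BB} which act freely and cocompactly on an acyclic complex but are not finitely presented. These groups have no finite contractible cellular weight.

\section{Optimality of the number of generators}

Let $k$ be a field. Let $X$ be a diagram of augmented semifree dg algebras, with generators chosen in the augmentation ideals $I_j$, and put $Q(X)_j=I_j/I_j^2$. We regard $X$ as a diagram of dg categories.

\begin{prp}\label{prp:lower}
Let $W$ be a contractible cellular weight. Every semifree dg category quasi-equivalent to $\hocolim X$ has at least
\[\dim H^*\bigl(\sC(W;k)\otimes_JQ(X)\bigr)\]
generating morphisms. The same bound holds for the homotopy colimit in dg algebras.
\end{prp}

\begin{proof}
Put $\cH=W\otimes_JX$. The augmentations give a retraction $\cH\to\cO_W$, which we compose with $\cO_W\to k$ to define $h=h_k$ as in \eqref{eq:h}. The complex $h(\cH)/h(\cO_W)$ has a basis indexed by the $t_{\alpha,f}$. Its differential is the part of \eqref{eq:df} that is linear in these generators, with $t_{\sigma,A}$ replaced by $1$ for edges and by $0$ otherwise. By \eqref{eq:boundary}, this complex is $\sC(W;k)\otimes_JQ(X)$ up to shift and signs.

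Let $\cE$ be semifree and quasi-equivalent to $\cH$, and choose a quasi-equivalence $\cE\to\cH$. The composite
\[h(\cE)\to h(\cH)\to h(\cH)/h(\cO_W)\]
is surjective on cohomology, because $h(\cO_W)\to h(\cH)$ is split injective. It kills $h(\cE^\circ)$, since all objects of $\cH$ lie in $\cO_W$. So it factors through $h(\cE)/h(\cE^\circ)$, whose dimension is the number of generators of $\cE$. For dg algebras, replace $\cH$ by $\cH\amalg_{\cO_W}k$ and $\cO_W$ by $k$.
\end{proof}

\begin{thm}\label{thm:optimal}
Let $k$ be a field and $J$ a finite loop-free category.
\begin{enumerate}
\item For any $X\colon J\to\dgCat$, the homotopy colimit is quasi-equivalent to a semifree extension of $\cO$ by $\sum_{L_j=\emptyset}g(X_j)+\sum_{L_j\ne\emptyset}\beta_jc(X_j)$ morphisms.
\item For any integers $N_j\ge0$, there is a diagram of one-object dg categories with $g(X_j)=c(X_j)=N_j$ such that every semifree dg category quasi-equivalent to $\hocolim X$ has at least $\sum_j\beta_jN_j$ generating morphisms.
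\end{enumerate}
Both statements hold for dg algebras, with $k$ in place of $\cO$.
\end{thm}

The object part in (2) is finite and independent of the $N_j$, so no coefficient in (1) can be lowered. For dg algebras, the two bounds are equal.

\begin{proof}
Let $R$ be the prime field of $k$. Let $S_j$ be the functor on $J$ which is $R$ at $j$ and zero elsewhere, and let $W$ be the weight of Example \ref{exm:weights}(1). The complex $\sC(W)\otimes_JS_j$ has as a basis the chains of non-identity morphisms starting at $j$, and its differential omits the face $\partial_0$. It is therefore the augmented chain complex of $L_j$, shifted by one. Hence
\begin{equation}\label{eq:tor}
\Tor_n^J(R,S_j)=\widetilde H_{n-1}(L_j;R).
\end{equation}

The category algebra of $J$ is finite-dimensional. Since $J$ is loop-free, its indecomposable projective functors on $J^\op$ are the $R[J(-,j)]$. So the minimal projective resolution $P$ of $R$ is free, and by \eqref{eq:tor} it has $\dim\widetilde H_{n-1}(L_j;R)$ basis elements at $j$ in degree $n$. In degree $0$ there is one basis element for each $j$ with $L_j=\emptyset$, and we send it to $1$. The kernel of $P_0\to R$ is spanned by differences $u^*p-v^*p'$, so by Nakayama's lemma it has a minimal generating set consisting of such differences. Thus $P$ can be chosen graphical, and (1) follows from Theorem \ref{thm:small}.

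For (2), let $X_j$ be free on $N_j$ closed generators, and let every non-identity morphism of $J$ send all generators to zero. This is a diagram because $J$ is loop-free. The complex $k\otimes_{X_j}\Omega_{X_j}\otimes_{X_j}k$ has $N_j$-dimensional cohomology, so $N_j\le c(X_j)\le g(X_j)\le N_j$. The diagram $Q(X)$ is a direct sum of shifts of the $S_j\otimes_Rk$, with multiplicities $N_j$. Now apply Proposition \ref{prp:lower} and \eqref{eq:tor}.
\end{proof}

For cylinders, we can find the minimum for each individual dg category, over any ring $k$. Let $\cC$ be semifree. Let $\cY\subset\Cyl(\cC)$ be the extension of $\cC\amalg\cC$ by the morphisms $t_A$ and their inverse data, with its projection $\cY\to\cC$.

\begin{thm}\label{thm:cylmin}
The functor $\cY\to\cC$ factors as a semifree extension by a graded set of morphisms $\Gamma[1]$, followed by a quasi-equivalence, if and only if $\Gamma$ is a bimodule basis of $\cC$. In particular, the least number of morphisms needed is $c(\cC)$.
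\end{thm}

\begin{proof}
Apply Lemma \ref{lem:onecell} with $J$ a point, $W=\Delta^1$ and $V=\partial\Delta^1$. It shows that $\cY\to\Cyl(\cC)$ has cells $\Gamma[1]$ for every bimodule basis $\Gamma$.

Conversely, let $\cY\to\cZ\to\cC$ be such a factorization. Then $h_\cC(\cZ)/h_\cC(\cY)$ is a semifree bimodule with basis $\Gamma[2]$. Since $h_\cC(\cZ)\to\cC$ is a quasi-isomorphism, this quotient is quasi-isomorphic to the cone of $h_\cC(\cY)\to\cC$, which does not depend on $\cZ$. For $\cZ=\Cyl(\cC)$, the quotient is $\Omega_\cC[2]$ by Lemma \ref{lem:onecell}.
\end{proof}

\begin{exm}
Let $k$ be a field and $\cC=k(x)$. The bimodule $\Omega_\cC$ is the principal ideal generated by $x\otimes1-1\otimes x$ in the domain $k(x)\otimes_kk(x)$, so $c(\cC)=1$. On the other hand, $g(\cC)$ is infinite, since any semifree model surjects onto $k(x)$, which is not a finitely generated algebra. For a semifree model $\cC'$, the dg category $\Cyl(\cC')$ therefore adds infinitely many generators to $\cC'\amalg\cC'$, while Theorem \ref{thm:cylmin} gives a cylinder which adds six.
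\end{exm}

\section{Wrapped Fukaya categories and sectorial covers}\label{sec:fukaya}

Let $M=M_1\cup\dots\cup M_r$ be a Weinstein sectorial cover, and put $M_I=\bigcap_{i\in I}M_i$. By sectorial descent \cite{GPS}, the functor
\[\hocolim_{\emptyset\ne I\subset\{1,\dots,r\}}\cW(M_I)\to\cW(M)\]
between wrapped Fukaya categories is a pretriangulated equivalence. Suppose that this diagram is represented, up to pretriangulated equivalence, by a strictly commuting diagram $X$ of semifree dg categories. Theorem \ref{thm:hocolim} and Example \ref{exm:weights}(2) then give the following.

\begin{cor}
The category $\cW(M)$ is pretriangulated equivalent to the semifree extension of $\coprod_iX_{\{i\}}$ by one morphism $t_{I,A}$ for each object and one morphism $t_{I,f}$ for each generator of $X_I$, for all $I$ with $|I|\ge2$, together with inverse data for the $t_{I,A}$ with $|I|=2$. The differentials are \eqref{eq:dA} and \eqref{eq:df}.
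\end{cor}

The link of $I$ is a sphere of dimension $|I|-2$, so $\beta_I=1$. Hence this formula has the optimal multiplicities of Theorem \ref{thm:optimal}. By contrast, the nerve would use at least $|I|!$ copies of the generators of $X_I$.

For instance, an object $A$ and a generator $f\colon A\to B$ of a triple overlap contribute
\begin{align*}
dt_{123,A}&=t_{23,A}\,t_{12,A}-t_{13,A},\\
dt_{123,f}&=t_{123,df}+(-1)^{|f|}\bigl(t_{3,f}\,t_{123,A}+t_{13,f}-t_{23,f}\,t_{12,A}-t_{23,B}\,t_{12,f}\bigr)-t_{123,B}\,t_{1,f}.
\end{align*}
Here, in each term, $A$, $B$ and $f$ stand for their images in the indicated overlap.

Finally, take $S^n=\Delta^n/\partial\Delta^n$ with $n\ge2$. For semifree $\cC$, the dg category $S^n\otimes\cC$ is the extension of $\cC$ by closed endomorphisms $z_A$ of degree $1-n$ and by morphisms $t_f$ with
\[dt_f=t_{df}+(-1)^{|f|}fz_A-(-1)^{n|f|}z_Bf,\qquad t_{gf}=g\,t_f+(-1)^{n|f|}t_g\,f.\]
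For $\cC=k$, this is the free dg algebra on one closed generator of degree $1-n$. It agrees with the model of $\cW(T^*S^n)$ which is obtained in \cite{KL24} by iterated pushouts.

\end{document}
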